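# Finite complete rewriting systems beyond large subsemigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Wong proved that having a finite complete rewriting system passes to subsemigroups with finite complement. We extend this to all subsemigroups with finite boundary. In the same generality we prove that finite derivation type and finite homological type are inherited. For finite derivation type this was an open problem even when the complement is finite. We show that inheritance fails for subsemigroups of Green index 2, and that finite presentability fails too, answering a question of Cain, Gray and Ruškuc. Finally, if $H$ has finite index in a group with a finite complete rewriting system, we show that $H*F_2$ has one, whatever the index.

## 1. Introduction

Let $T$ be a subsemigroup of a semigroup $S$, and put $U=S\setminus T$. We call $T$ *large* if $U$ is finite. We abbreviate finite complete rewriting system, finite derivation type and finite homological type to FCRS, FDT and FHT. The last two are defined in Section 4. One has FCRS $\Rightarrow$ FDT $\Rightarrow$ FHT [SOK, WP].

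### Previous results

**Large subsemigroups.** Wang [W] proved that FCRS and FDT pass from a large subsemigroup $T$ up to $S$. Wong and Wong [WW] proved that FCRS passes from $S$ down to $T$. Malheiro [M] proved that FDT passes down when $T$ is a large *ideal*. The general case is recorded as open in the survey [CM].

**Finite boundary.** Suppose $S$ is generated by a finite set $A$. Following Gray and Ruškuc [GR], $T$ has *finite boundary* if $AU\cap T$ and $UA\cap T$ are finite. Examples include large subsemigroups, subsemigroups whose complement is an ideal, and the positive integers in $\mathbb Z$. Gray and Ruškuc proved that if $S$ is finitely presented and $T$ has finite boundary, then $T$ is finitely presented. Lubbock [L] treats FDT under a boundary condition for unitary subsemigroups; large subsemigroups need not be unitary.

**Green index.** Call $u,u'\in U$ equivalent if $uT^1=u'T^1$ and $T^1u=T^1u'$. The *Green index* of $T$ is one more than the number of equivalence classes. Finite Green index generalizes both largeness and finite index in groups. FCRS and FDT do not pass up along finite Green index [GMP]. Cain, Gray and Ruškuc asked whether finite presentability passes down ([CGR]; see also [CM, §2]).

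**Groups.** Groves and Smith [GS] proved that FCRS passes from a finite index subgroup up to the whole group, and asked about the converse. Pride and Wang [PW] proved that if $G$ has an FCRS and $[G:H]=n$, then $H*F_{n-1}$ has one, where $F_k$ is free of rank $k$. Gray and Linton [GL] record the Groves–Smith question, and the corresponding question for free factors, as still open in 2026.

### New results

**Theorem A.** *Let $T$ be a subsemigroup with finite boundary in a finitely generated semigroup $S$.*

1. *If $S$ has an FCRS, then so does $T$.*
2. *If $S$ has FDT, then so does $T$.*
3. *If $S$ has FHT, then so does $T$.*

Part 1 strictly extends the theorem of Wong and Wong. It follows from the more general Theorem 3.1. Part 2, together with Wang's theorem, shows that *a large subsemigroup of $S$ has FDT if and only if $S$ does*.

The next theorem shows that finite boundary cannot be replaced by finite Green index, by finiteness of one of the two boundary sets, or by both of these together.

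**Theorem B.** *There are monoids $S_1,S_2$ with FCRSs, and submonoids $T_n\le S_n$ of Green index $2$ with $UA\cap T_n$ finite, such that:*

1. *$T_1$ is not finitely presented;*
2. *$T_2$ is finitely presented, but has neither FDT nor an FCRS.*

For groups, we remove the dependence on the index from the Pride–Wang theorem and also allow free factors.

**Theorem C.** *Let $G$ be a group with an FCRS. Let $H$ be a finite index subgroup of $G$, or more generally a free factor of one.*

1. *$H*F_2$ has an FCRS.*
2. *If $H$ has a proper finite index subgroup, then $H*\mathbb Z$ has an FCRS.*
3. *If $G$ is residually finite and has more than one end, then every finite index subgroup of $G$ has an FCRS.*

In particular, if $H*F_k$ has an FCRS for some $k$, then $k=2$ works. Gray and Linton [GL] obtained the conclusions of parts 1 and 2 when $H$ is the fundamental group of a finite graph of finitely generated free groups. We do not settle the Groves–Smith question in general.

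## 2. Preliminaries

For a monoid, having an FCRS as a semigroup is equivalent to having one as a monoid [GM]. We use semigroup presentations in Sections 3 and 4, and monoid presentations in Sections 5 and 6.

Given an FCRS $(A,R)$, we write $\overline w$ for the irreducible form of a word $w$. We let $L\ge1$ be a bound for the lengths of the left sides of the rules.

We use the following standard criterion. Suppose a finite rewriting system on a generating set of a semigroup or monoid is terminating, its rules hold, and distinct irreducible words represent distinct elements. Then it is an FCRS for that semigroup or monoid. Indeed, any two words with the same value reduce to the same irreducible word.

**Lemma 2.1** (cf. [GR]). *If $T$ has finite boundary, then $sU\cap T$ and $Us\cap T$ are finite for every $s\in S$. In particular, having finite boundary does not depend on the finite generating set.*

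*Proof.* For $a\in A$ we have
$$saU\cap T\subseteq (sU\cap T)\cup s(aU\cap T).$$
Induct on the length of $s$. The other side is symmetric. ∎

## 3. Complete rewriting systems

Let $(A,R)$ be an FCRS for $S$. A *$T$-word* is a word in $A^+$ representing an element of $T$. An irreducible $T$-word is *prime* if none of its proper prefixes is a $T$-word.

**Theorem 3.1.** *Suppose that $tU\cap T$ is finite for every $t\in T$, and that there are only finitely many primes. Then $T$ has an FCRS.*

*Proof.* As in [WW], we use an encoding $\rho$ and a decoding $\phi$. Here only irreducible words need to be encoded.

Every irreducible $T$-word is uniquely of the form $w=pw'$ with $p$ prime. Exactly one of the following holds:

- $w'$ is empty, so $w$ is prime;
- $w'$ represents an element of $U$, in which case we call $w$ *exceptional*;
- $w'$ is an irreducible $T$-word.

Exceptional words represent elements of the finite set $\bigcup_p(pU\cap T)$. As they are irreducible, there are finitely many of them.

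Let $B$ be the finite alphabet with one letter $[w]$ for each prime or exceptional word $w$. Let $\phi:B^+\to A^+$ be the homomorphism with $\phi([w])=w$. For an irreducible $T$-word $w=pw'$, put $\rho(w)=[w]$ in the first two cases above, and $\rho(w)=[p]\rho(w')$ in the third.

Then $\phi\rho(w)=w$, so $B$ generates $T$. Only the last letter of $\rho(w)$ can be exceptional. Conversely, induction on length gives:

$(*)$ If $z\in B^+$, the word $\phi(z)$ is irreducible, and every letter of $z$ except possibly the last is prime, then $z=\rho\phi(z)$.

Take the rules $z\to\rho(\overline{\phi(z)})$ for the following words $z\in B^+$:

- (a) $|z|\le L$ and $\phi(z)$ is reducible;
- (b) $|z|=2$, the first letter of $z$ is exceptional, and $\phi(z)$ is irreducible.

There are finitely many rules, and they hold in $T$.

*Termination.* A step of type (a) changes the $\phi$-image of the whole word by at least one $R$-reduction. A step of type (b) leaves that image unchanged. It therefore suffices to exclude an infinite sequence of steps of type (b).

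Give each occurrence of an exceptional letter the weight $|\phi(y)|$, where $y$ is the suffix following that occurrence. Consider a step $xzy\to x\,\rho\phi(z)\,y$ of type (b). It removes an exceptional letter of weight greater than $|\phi(y)|$. It creates at most one exceptional letter, of weight exactly $|\phi(y)|$. The weights in $x$ and $y$ are unchanged. So the total weight strictly decreases.

*Uniqueness.* Let $z\in B^+$ be irreducible. An occurrence of a left side of $R$ in $\phi(z)$ would meet at most $L$ letters of $z$, so that a rule (a) would apply. Hence $\phi(z)$ is irreducible. By (b), only the last letter of $z$ can be exceptional. By $(*)$, $z=\rho\phi(z)$, so $z$ is determined by its value in $T$. ∎

*Proof of Theorem A(1).* The first hypothesis of Theorem 3.1 holds by Lemma 2.1. A prime is either a letter or the irreducible word of an element of the finite set $UA\cap T$. So the second hypothesis holds too. ∎

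## 4. Finite derivation type and finite homological type

### Definitions

Let $\langle A\mid R\rangle$ be a semigroup presentation. Each $r\in R$ is a pair $(r_+,r_-)$ of nonempty words. The *derivation graph* has vertex set $A^*$, and an edge $wrw'$ from $wr_+w'$ to $wr_-w'$ for all $w,w'\in A^*$ and $r\in R$. Paths may traverse edges in either direction, and we compose them from left to right using $\circ$. The monoid $A^*$ acts on the graph on both sides.

For paths $\gamma:x\to x'$ and $\alpha:m\to m'$, the *interchange loop* is
$$[\gamma,\alpha]=\gamma m\circ x'\alpha\circ(\gamma m')^{-1}\circ(x\alpha)^{-1}.$$

Given a set $\mathcal H$ of loops, form a 2-complex $D(\mathcal H)$ by attaching cells along the interchange loops of all pairs of edges, and along all loops $whw'$ with $h\in\mathcal H$ and $w,w'\in A^*$. Interchange loops of arbitrary paths are then null-homotopic.

A finite presentation has *FDT* if, for some finite $\mathcal H$, every component of $D(\mathcal H)$ is simply connected. It has *FHT* if $H_1(D(\mathcal H))=0$ for some finite $\mathcal H$. These are the usual notions for the monoid $S^1$ obtained by adjoining an identity. They do not depend on the finite presentation [SOK, WP].

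Now let $S$ be finitely presented and let $T$ have finite boundary. By [GR], $T$ has a finite presentation $\langle B\mid Q\rangle$. By adding generators and relations, choose a finite presentation $\langle A\mid R\rangle$ of $S$ with $B\subseteq A$ and $Q\subseteq R$. Let $\Gamma\subseteq\Delta$ be the two derivation graphs. Write $D_T$ and $D_S$ for the corresponding complexes.

**Proposition 4.1.** *For every finite set $\mathcal H$ of loops in $\Delta$ there are a finite set $\mathcal K$ of loops in $\Gamma$ and a continuous map*
$$D_S(\mathcal H)\longrightarrow D_T(\mathcal K)\sqcup U$$
*that is the identity on $\Gamma$. Here $U$ is discrete.*

This implies Theorem A(2) and A(3). A loop of $\Gamma$ that is null-homotopic, or null-homologous, in $D_S(\mathcal H)$ has the same property in $D_T(\mathcal K)$.

The proof is a two-dimensional form of van der Waerden's method of commuting left and right actions. We construct a graph $M$ on which $\Gamma$ acts on the left and $\Delta$ acts on the right. The required map will factor through a complex built on $M$.

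### Step 1. The graph $M$ and its retraction

Regard $U$ as an alphabet disjoint from $B$. For $s\in U$, let $[s]$ be the letter $s$. For $s\in T$, let $[s]$ be a fixed word in $B^+$ representing $s$.

The vertices of $M$ are the words $xv$ with $x\in B^*$ and $v\in U\cup\{1\}$, where $1$ is the empty word. Below, $x$ always lies in $B^*$, $u$ in $U$, and $v$ in $U\cup\{1\}$, and $m$ denotes a vertex of $M$. There are two kinds of edges:

- *relation edges* $xqm$, from $xq_+m$ to $xq_-m$, for $q\in Q$;
- *absorbing edges* $xc_{b,u}$, from $xbu$ to $x[bu]$, for $b\in B$.

Then $\Gamma\subseteq M$. Each vertex has a value in $S^1$, which is constant along edges. If $\alpha$ is a path in $M$ and $\gamma$ is a path in $\Gamma$, then $x\alpha$, $\gamma m$ and $[\gamma,\alpha]$ are paths in $M$.

Starting at $m$, follow absorbing edges forwards for as long as possible. There is never a choice, and each step either shortens the word or lands in $B^*$. This gives a path $\kappa(m)$ from $m$ to a vertex $\pi(m)\in B^*\cup U$. By construction,
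$$\kappa(xm)=x\kappa(m)\circ\kappa(x\pi(m)),\qquad \pi(xm)=\pi(x\pi(m)).\tag{1}$$

For $m,m'\in B^*\cup U$ of equal value, fix a path $p(m,m')$ from $m$ to $m'$ in $\Gamma\sqcup U$, taking it trivial if $m=m'$. For arbitrary vertices of equal value, put
$$P(m,m')=\kappa(m)\circ p(\pi(m),\pi(m'))\circ\kappa(m')^{-1}.$$

Extend $\pi$ to paths by sending absorbing edges to trivial paths and setting
$$\pi(xqm)=\begin{cases}
xq\pi(m)&\text{if }\pi(m)\in B^*,\\
x\,p(\pi(q_+m),\pi(q_-m))&\text{if }\pi(m)\in U\text{ and }\pi(q_+m)\in B^*,\\
\text{the trivial path}&\text{if }\pi(q_+m)\in U.
\end{cases}$$
The cases are disjoint because $T$ is a subsemigroup, and the endpoints are correct by (1). Thus $\pi$ retracts $M$ onto $\Gamma\sqcup U$. Checking on edges gives
$$\pi(x\alpha)=\pi(x\pi(\alpha)),\qquad \pi(\gamma m)=\pi(\gamma\pi(m)).\tag{2}$$

### Step 2. The right action

For $a\in A$, put $1\cdot a=a$ if $a\in B$, and $1\cdot a=[a]$ otherwise. Put $u\cdot a=[ua]$. Extend this to all vertices and edges by
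$$(xv)\cdot a=x(v\cdot a),\qquad (xqm)\cdot a=xq(m\cdot a),$$
$$(xc_{b,u})\cdot a=xP\big((bu)\cdot a,\ [bu]\cdot a\big).$$
Extend to paths, and then by iteration to words $w\in A^*$. We have
$$(x\alpha)\cdot w=x(\alpha\cdot w),\qquad(\gamma m)\cdot w=\gamma(m\cdot w).\tag{3}$$

For $r\in R$, put $v\cdot r=P(v\cdot r_+,v\cdot r_-)$, with one exception: for $q\in Q$, let $1\cdot q$ be the edge $q$. This is allowed because $1\cdot x=x$ for $x\in B^*$. Put
$$(xv)\cdot r=x(v\cdot r),\qquad m\cdot(wrw')=((m\cdot w)\cdot r)\cdot w'.$$
This defines a path $m\cdot\delta$ in $M$ for every path $\delta$ in $\Delta$. Directly from the definitions,
$$(xm)\cdot\delta=x(m\cdot\delta),\qquad m\cdot(w\delta w')=((m\cdot w)\cdot\delta)\cdot w',\tag{4}$$
and $1\cdot\gamma=\gamma$ for every path $\gamma$ in $\Gamma$.

### Step 3. The finite set $\mathcal K$

For $q\in Q$ and $u\in U$, put
$$\ell_{q,u}=qu\circ P(q_+u,q_-u)^{-1}.$$
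Note that $qu$ and $P(q_+u,q_-u)$ have the same image under $\pi$. For a path $\alpha:m\to m'$ in $M$ and $r\in R$, put
$$N(\alpha,r)=(\alpha\cdot r_+)\circ(m'\cdot r)\circ(\alpha\cdot r_-)^{-1}\circ(m\cdot r)^{-1}.$$
The *test loops* are all loops of the forms
$$\ell_{q,u}\cdot a\quad(a\in A),\qquad N(c_{b,u},r)\quad(r\in R),\qquad v\cdot h\quad(h\in\mathcal H).$$

Call a family of paths *bounded* if there is a common bound on their numbers of edges and on the lengths of their vertices. A bounded family in $\Gamma$ is finite.

By Lemma 2.1, the words $[bu]$ and $[ua]$, for $b\in B$, $a\in A$ and $u\in U$, have bounded length. Hence the paths $\kappa(m)$ form a bounded family when $m$ has bounded length. The same holds for $p(m,m')$: there are finitely many pairs of bounded length in $B^*$, and $p$ is trivial on $U$. It therefore holds for $P(m,m')$ as well. Consequently $\pi$ and the maps $\alpha\mapsto\alpha\cdot a$ take bounded families to bounded families.

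Since $A$, $R$ and $\mathcal H$ are finite, the test loops form a bounded family. Let $\mathcal K_0$ be the set of those $\pi$-images of test loops that lie in $\Gamma$. It is finite.

The loops $ku$, with $k\in\mathcal K_0$ and $u\in U$, also form a bounded family. So
$$\mathcal K=\mathcal K_0\cup\{\pi(ku): k\in\mathcal K_0,\ u\in U,\ \pi(ku)\text{ lies in }\Gamma\}$$
is finite.

### Step 4. The two maps

Form a 2-complex $\mathbf M$ from $M$ by attaching cells along:

- (i) the loops $[e,f]$, for edges $e$ of $\Gamma$ and $f$ of $M$;
- (ii) the loops $x\ell_{q,u}$;
- (iii) the loops $xkm$, for $k\in\mathcal K_0$.

Write $\simeq$ for homotopy relative to endpoints in $\mathbf M$. Left multiplication by $B^*$ preserves the attaching loops, and hence preserves $\simeq$. By (i), all interchange loops $[\gamma,\alpha]$ are null-homotopic.

**Claim 1.** *The map $\pi$ extends to a map $\mathbf M\to D_T(\mathcal K)\sqcup U$.*

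We check the attaching loops using (2).

For (i), we have $\pi([e,f])=\pi([e,\pi(f)])$. If $\pi(f)$ lies in $\Gamma$, this is an interchange loop of $\Gamma$. Otherwise $\pi(f)$ is the trivial path at some $u$, and we obtain $\pi(eu)\circ\pi(eu)^{-1}$.

For (ii), the image is $\pi(xqu)\circ\pi(xqu)^{-1}$.

For (iii), the image is $xk\pi(m)$ if $\pi(m)\in B^*$. If $\pi(m)=u$, the image is either trivial or equal to $x\pi(ku)$ with $\pi(ku)\in\mathcal K$.

All these images are null-homotopic, which proves the claim.

**Claim 2.** *Every path $\alpha:m\to m'$ in $M$ satisfies $\alpha\simeq\kappa(m)\circ\pi(\alpha)\circ\kappa(m')^{-1}$. Consequently every test loop is null-homotopic in $\mathbf M$.*

It suffices to treat edges. The formula is immediate for absorbing edges and for edges of $\Gamma$.

For a relation edge $xqm$, the interchange loop $[xq,\kappa(m)]$, together with (1) and (2), reduces the formula to the one for $xq\pi(m)$. So only edges $xqu$ remain.

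By (ii), $xqu\simeq xP(q_+u,q_-u)$. The latter path consists of absorbing edges and edges of $\Gamma$, so the formula holds for it. By (2), it has the same $\pi$-image as $xqu$. This proves the formula.

The $\pi$-image of a test loop is trivial or lies in $\mathcal K_0$. So the last assertion follows from (iii).

**Claim 3.** *For $w\in A^*$, the map $\alpha\mapsto\alpha\cdot w$ preserves $\simeq$.*

It suffices to check the attaching loops when $w$ is a letter $a$. By (3), their images are
$$[e,f\cdot a],\qquad x(\ell_{q,u}\cdot a),\qquad xk(m\cdot a).$$
These are null-homotopic by (i), Claim 2 and (iii), respectively.

**Claim 4.** *Every loop $N(\alpha,r)$ is null-homotopic in $\mathbf M$.*

Again it suffices to treat edges. For an absorbing edge, $N(xc_{b,u},r)=xN(c_{b,u},r)$, and Claim 2 applies. For a relation edge, (3) and (4) give $N(xqm,r)=[xq,m\cdot r]$, which is an interchange loop.

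**Claim 5.** *The map $\delta\mapsto1\cdot\delta$ extends to a map $D_S(\mathcal H)\to\mathbf M$.*

By (4), an interchange loop $[e,wrw']$ of $\Delta$ maps to $N(1\cdot(ew),r)\cdot w'$. This is null-homotopic by Claims 4 and 3.

For a loop $whw'$ with $h\in\mathcal H$, write $1\cdot w=xv$. By (4), the image of the loop is $(x(v\cdot h))\cdot w'$. This is null-homotopic by Claims 2 and 3.

The maps in Claims 5 and 1 are both the identity on $\Gamma$. Their composite proves Proposition 4.1, and completes the proof of Theorem A. ∎

## 5. Green index two

We prove Theorem B. Let $n\in\{1,2\}$, and let $G$ be the direct product of the free groups $F(a_i,b_i)$ for $1\le i\le n$. Let $\chi:G\to\mathbb Z$ send every $a_i$ and $b_i$ to $1$. Its kernel is one of the classical groups of Stallings and Bieri.

Put
$$S_n=G\sqcup Z\sqcup Y,\qquad Z=\{z_k:k\in\mathbb Z\},\qquad Y=\{y_k:k\in\mathbb Z\}.$$
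Make $G\cup Z$ a monoid by setting
$$gz_k=z_kg=z_{k+\chi(g)},\qquad z_kz_l=z_{k+l}.$$
Then $\chi$ extends to a homomorphism on $G\cup Z$ with $\chi(z_k)=k$. Define the remaining products by
$$sy_k=y_k\quad(s\in S_n),\qquad y_ks=y_{k+\chi(s)}\quad(s\in G\cup Z).$$
This multiplication is associative. However it is bracketed, a product involving $Y$ equals its last factor from $Y$, shifted by the $\chi$-values of the later factors.

Let $T_n=G\cup Y$, so that $U=Z$. For every $k$ we have $z_kT_n=Z\cup Y=T_nz_k$. Hence the Green index is $2$. For each $s\in S_n$ the set $Zs\cap T_n$ has at most one element, so $UA\cap T_n$ is finite for every finite $A$.

### $S_n$ has an FCRS

Let $X=\{a_i^{\pm1},b_i^{\pm1}\}$, and use the alphabet $X\cup\{z_{-1},z_0,z_1,y_0\}$. Take the following rules:

- free cancellation in $X$, and, if $n=2$, the commutation rules moving letters of the first factor to the left of letters of the second;
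- $cy_0\to y_0$ for every letter $c$;
- $y_0z_0\to y_0$, and $y_0g\to y_0z_{\chi(g)}$ for $g\in X$;
- for $c,c'\in X\cup\{z_{-1},z_0,z_1\}$, not both in $X$, the rule replacing $cc'$ by the word of equal value among $z_{-1}^2,z_{-1},z_0,z_1,z_1^2$, unless $cc'$ is already that word.

Each rule lexicographically decreases the triple consisting of the length, the number of letters from $X$, and the number of pairs of $X$-letters whose factors are in the wrong order.

The irreducible words are the usual normal forms of $G$, together with $z_0$, $y_0$, $z_{\pm1}^k$ and $y_0z_{\pm1}^k$ for $k\ge1$. They represent distinct elements. So this is an FCRS.

### $T_2$ is finitely presented

For $n=2$, the group $\ker\chi$ is generated by $a_1a_2^{-1}$, $b_1a_1^{-1}$ and $b_2a_2^{-1}$. Indeed, the conjugates of the last two elements by powers of the first generate the kernels of $\chi$ on the two factors. Modulo those kernels, $a_1a_2^{-1}$ generates $\ker\chi$.

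Start with a finite monoid presentation of $G$ on $X$. Add a generator $y_0$ and the relations
$$y_0^2=y_0,\qquad gy_0=y_0\quad(g\in X),\qquad y_0k=y_0,$$
where $k$ runs over the three generators above and their inverses.

These relations reduce every word containing $y_0$ to the form $y_0g$ with $g\in G$. They identify $y_0g$ with $y_0g'$ whenever $\chi(g)=\chi(g')$. So they present $T_2$.

### $T_n$ is not of type right-$\mathrm{FP}_{n+1}$

Put $\Lambda=\mathbb ZT_n$ and $J=\mathbb ZY$. Then $J$ is a two-sided ideal with $\Lambda/J=\mathbb ZG$. As a left module, $J=\bigoplus_k\Lambda y_k$ is projective, since each $y_k$ is idempotent. Also $\mathbb Z\otimes_\Lambda J=\mathbb ZY$, since the left action on $Y$ is trivial.

Suppose that the trivial right $\Lambda$-module $\mathbb Z$ has a free resolution $P_*$ that is finitely generated in degrees at most $n+1$. Put $C_*=P_*\otimes_\Lambda\mathbb ZG$. The exact sequence
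$$0\to P_*\otimes_\Lambda J\to P_*\to C_*\to0$$
shows that $H_i(C_*)=0$ for $i\ne1$, and that
$$H_1(C_*)\cong\ker(\mathbb ZY\to\mathbb Z)\cong W:=\mathbb Z[\tau^{\pm1}].$$
Here $g\in G$ acts on $W$ as multiplication by $\tau^{\chi(g)}$.

The surjection $C_1\to C_0$ splits, so its kernel $C_1'$ is finitely generated and projective. Thus
$$\cdots\to C_3\to C_2\to C_1'\to W\to0$$
is a projective resolution over $\mathbb ZG$, finitely generated in degrees at most $n$. It follows that $\operatorname{Tor}_n^{\mathbb ZG}(W,\mathbb Z)$ is a finitely generated abelian group.

On the other hand, we can compute this group using the standard resolutions for the free direct factors of $G$. The resulting complex is the $n$-fold tensor power, over the ring $W$, of
$$We_1\oplus We_2\to W,\qquad e_1,e_2\mapsto\tau-1.$$
It vanishes above degree $n$. Its cycles in degree $n$ include $W(e_1-e_2)^{\otimes n}\cong W$, which is not finitely generated as an abelian group. This is a contradiction.

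A finitely presented monoid is of type right-$\mathrm{FP}_2$, and a monoid with FDT is of type right-$\mathrm{FP}_3$ [CO]. Adjoining a new identity to $T_n$ does not affect these homological conditions, since $\mathbb ZT_n^1\cong\mathbb ZT_n\times\mathbb Z$. Hence $T_1$ is not finitely presented, and $T_2$ has neither FDT nor an FCRS. ∎

## 6. Groups

We prove Theorem C. Let $(A,R)$ be an FCRS for $G$. Let $G_1=H*K$ have finite index in $G$, where $K$ may be trivial.

Let $V$ be a set of cosets $Hg$. A *$V$-path* is a pair $(i,w)$ with $i\in V$, $w\in A^*$ and $iw\in V$. It starts at $i$ and ends at $iw$. It is *irreducible* if $w$ is. It is a *first return* if it is nonempty and irreducible, and $iw'\notin V$ for every proper nonempty prefix $w'$ of $w$. Every irreducible $V$-path factors uniquely into first returns.

**Lemma 6.1.** *There is a finite set $V$, containing the coset $H$, for which there are only finitely many first returns.*

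*Proof.* Choose a finite right transversal of $G_1$ in $G$. Write $g=\gamma(g)d(g)$ with $\gamma(g)\in G_1$ and $d(g)$ in the transversal. Let $\theta(g)\in H$ be the first syllable of $\gamma(g)$ in $H*K$ if that syllable lies in $H$, and let $\theta(g)=1$ otherwise.

Then $\theta(hg)=h\theta(g)$ for $h\in H$. So $\sigma(Hg)=\theta(g)^{-1}g$ is a well-defined representative of $Hg$.

For $a\in A$ we have $\gamma(ga)=\gamma(g)\varepsilon$, where $\varepsilon=\gamma(d(g)a)$ ranges over a finite set. Multiply $\gamma(g)$ by the syllables of $\varepsilon$ one at a time. The initial $H$-syllable can change only at a moment when the current product lies in $H$.

Hence $\theta(ga)=\theta(g)$ unless $Hg=H\varepsilon'^{-1}d(g)$ for some, possibly empty, syllable prefix $\varepsilon'$ of $\varepsilon$. Let $V$ consist of $H$ and these finitely many cosets. Then
$$\sigma(i)a=\sigma(ia)\qquad\text{for all cosets } i\notin V\text{ and all }a\in A.$$

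If $(i,aw)$ is a first return ending at $j$, it follows that $\sigma(ia)w=\sigma(j)$ in $G$. So the irreducible word $w$ is determined by $i$, $a$ and $j$. ∎

Write $V=\{0,\dots,m\}$, where $0$ is the coset $H$. Choose an irreducible word $g_i$ representing an element of each coset $i\in V$, with $g_0$ empty. Let $F$ be free on $x_1,\dots,x_m$, and put $x_0=1$.

### Step 1. A system for $H*F$

This step adapts the construction of Pride and Wang [PW].

To a $V$-path $(i,w)$ ending at $j$, assign the *triple* $(i,h,j)$, where $h=g_iwg_j^{-1}\in H$. Assign it the *value* $x_ihx_j^{-1}\in H*F$. Values multiply under composition of paths. Irreducible $V$-paths correspond bijectively to triples in $V\times H\times V$, and the empty paths correspond to the triples $(i,1,i)$.

Call a sequence of triples $(i_l,h_l,j_l)$ *reduced* if no term has the form $(i,1,i)$ and $j_l\ne i_{l+1}$ for all $l$. Every element of $H*F$ is represented by exactly one reduced sequence. To see this, consider the length-reducing rules
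$$(i,h,j)(j,h',k)\to(i,hh',k),\qquad(i,1,i)\to1.$$
Their overlaps resolve by the associative and identity laws of $H$, so they form a complete system. The monoid they present is isomorphic to $H*F$: the inverse of the value map is given by $h\mapsto(0,h,0)$ and $x_i\mapsto(i,1,0)$.

Let $C$ be the finite alphabet of first returns. We identify an irreducible $V$-path with its factorization over $C$. Every word over $C$ splits uniquely into maximal composable subwords, which we call *runs*. Take the following rules.

**(I)** If a composable word of at most $L$ letters forms a path $(i,w)$ with $w$ reducible, replace it by $(i,\overline w)$.

A word is (I)-irreducible exactly when each of its runs is an irreducible path. So the (I)-irreducible words correspond to the reduced sequences, and represent each element of $H*F$ exactly once. Termination is proved in Step 2.

### Step 2. Representatives for the cosets of $F$

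Let $p=(i,w)$ be an irreducible $V$-path with triple $(i,h,j)$. Write
$$\overline{g_iw}=g_kw^*,$$
where $g_k$ is the longest of $g_0,\dots,g_m$ that is a prefix of $\overline{g_iw}$. Put $p^*=(k,w^*)$.

The path $p^*$ has triple $(k,h,j)$ and depends only on $(h,j)$. It is empty if $h=1$, since then $\overline{g_iw}=g_j$.

Call $p$ *standard* if $p=p^*$. This means that $g_iw$ is irreducible and has no prefix $g_k$ longer than $g_i$. Put $L'=\max(L,|g_0|,\dots,|g_m|)$. Every nonstandard irreducible path has a nonstandard prefix consisting of at most $L'$ letters of $C$.

Let $\mathcal T$ consist of the empty word and all (I)-irreducible words whose first run is standard.

**Lemma 6.2.** *The set $\mathcal T$ represents each coset $F\lambda$ in $H*F$ exactly once.*

*Proof.* The elements of $F$ are represented by the reduced sequences in which every $h_l$ is $1$. For any other reduced sequence, let $l$ be the first index with $h_l\ne1$.

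Left multiplication by a triple $(i,1,j)$ preserves $h_l$, $j_l$ and all later triples. Conversely, deleting the triples before the $l$-th, or changing $i_l$ after that deletion, is left multiplication by an element of $F$. So $h_l$, $j_l$ and the later triples form a complete invariant of the coset.

For a given $(h_l,j_l)$, exactly one choice of $i_l$ gives a standard path. Finally, a nonempty standard path has $h\ne1$. ∎

By a *move* on a word over $C$ we mean either an application of (I), or the replacement of a nonstandard irreducible path $p$ at the beginning of the word by $p^*$.

**Lemma 6.3.** *There is no infinite sequence of moves.*

*Proof.* A move takes place inside one run. If that run vanishes, the number of runs decreases. Otherwise the number of runs is unchanged, because all endpoints of runs are preserved except possibly the start of the first. So in an infinite sequence we may assume that no run vanishes.

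A move in a run other than the first applies at least one $R$-reduction to its label. A move in the first run $(i,w)$ either applies at least one $R$-reduction to the word $g_iw$, or leaves this word unchanged and shortens $w$. Hence each run admits only finitely many moves. ∎

In particular, the rules (I) form an FCRS for $H*F$. The union of FCRSs on disjoint alphabets is an FCRS for the free product. This proves Theorem C(1) when $m\le2$.

### Step 3. Reducing the rank to two

Suppose $m\ge3$, and put $d=m-1$. Let $F_2$ be free on $s,t$. The kernel of the map $F_2\to\mathbb Z/d$ given by $s\mapsto1$, $t\mapsto0$ is free of rank $d+1=m$. Identify it with $F$. Then
$$H*F_2=(H*F)*_FF_2.$$

For $f\in F$, let $\widehat f$ be a word over $C$ representing $f$. The alphabet $C\cup\{s\}$ generates $H*F_2$ as a monoid. On it, take the rules (I) together with the following.

**(II)** $sp\to\widehat f\,s\,p^*$, for each nonstandard irreducible path $p$ with at most $L'$ letters of $C$. Here $p$ starts at $i$, $p^*$ starts at $k$, and $f=sx_ix_k^{-1}s^{-1}\in F$.

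**(III)** $s^d\to\widehat{s^d}$.

Moving subgroup elements across a separating letter is the usual device for amalgams; compare the compatible systems of [GL]. There are finitely many rules, and they hold in $H*F_2$.

*Termination.* Rule (III) lowers the number of letters $s$, and the other rules preserve it. So an infinite reduction would eventually use only (I) and (II), on words $z_0sz_1\cdots sz_r$ with $z_l\in C^*$ and $r$ fixed.

Each step performs a move on some $z_l$, and can otherwise change only $z_{l-1}$. Take the largest $l$ for which infinitely many moves are performed on $z_l$. Eventually $z_l$ changes only by moves, which contradicts Lemma 6.3.

*Uniqueness.* In an irreducible word $z_0sz_1\cdots sz_r$, the word $z_0$ is (I)-irreducible, the words $z_1,\dots,z_r$ lie in $\mathcal T$, and $s^d$ does not occur. Now $\mathcal T$ and $\{1,s,\dots,s^{d-1}\}$ are right transversals of $F$ in $H*F$ and in $F_2$, respectively. By the normal form theorem for amalgamated products, distinct irreducible words represent distinct elements.

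This proves Theorem C(1).

### Proof of Theorem C(2)

We use the finite index argument of [GL, Proposition 2.1]. Let $H'$ have finite index $e\ge2$ in $H$. By the Kurosh subgroup theorem, $H'$ is a free factor of its preimage under the retraction $G_1\to H$, and this preimage has finite index in $G$.

By part 1, $H'*F_2$ has an FCRS, and hence so does $H'*F_e$. The latter group is isomorphic to the preimage of $H'$ under the retraction $H*\mathbb Z\to H$, which has index $e$. By the Groves–Smith theorem, $H*\mathbb Z$ has an FCRS.

### Proof of Theorem C(3)

Let $H$ have finite index in $G$. If $H$ is virtually cyclic, the Groves–Smith theorem applies directly, so assume that it is not.

The group $H$ is finitely generated and has more than one end. By Stallings' theorem [St], it splits nontrivially over a finite subgroup. By residual finiteness, some normal subgroup of finite index in $H$ meets that finite subgroup trivially. It acts on the Bass–Serre tree with trivial edge stabilizers and no global fixed point. As it is not virtually cyclic, it is a free product $P*P'$ of nontrivial groups, not both of order two.

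Choose finite quotients $\overline P$ and $\overline{P'}$ of these factors, both nontrivial and one of order at least three. Let $H_1$ be the kernel of $P*P'\to\overline P\times\overline{P'}$. The quotient of the Bass–Serre tree of $P*P'$ by $H_1$ is a graph of rank
$$(|\overline P|-1)(|\overline{P'}|-1)\ge2.$$
Hence $H_1\cong H_0*F_2$ for some group $H_0$.

Now $H_0$ is a free factor of a finite index subgroup of $G$. By part 1, $H_1$ has an FCRS. By the Groves–Smith theorem, so does $H$. ∎
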